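\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[text={6.3in,8.5in},centering,letterpaper]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\calt}{\mathcal T}
\newcommand{\calm}{\mathcal M}
\newcommand{\cala}{\mathcal A}
\newcommand{\cs}{\mathbin{\#}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sign}{sign}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}
\title{Slice disks and uniqueness of primary decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rational algebraic concordance group decomposes along the factors of the Alexander polynomial. Decompositions of this kind in the knot concordance groups are conjectured to be unique when they exist. The known splitting theorems for Casson--Gordon invariants and $d$--invariants discard finitely many primes, and these depend on an unknown slice disk. Here it is shown that for a large class of knots no odd prime needs to be discarded.

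More precisely, suppose that $K$ has cyclic rational Alexander module and that no two distinct roots of $\Delta_K$ differ by a root of unity. If $\Delta_J$ is prime to $\Delta_K$, then every locally flat slice disk for $K\cs J$ kills a Lagrangian of the integral Alexander module of $K$, up to a finite $2$--group. Hence the metabolizer of the $2$--fold branched cover splits, and a two-bridge knot of this type that is smoothly concordant to a knot with coprime polynomial is ribbon. For arbitrary knots, the discarded primes are bounded in terms of the genus alone.
\end{abstract}
\maketitle

\section{Introduction}

A basic question about knot concordance is how much of Levine's decomposition of the algebraic concordance group~\cite{Lev} survives in dimension three. Let $\calt$ be the smooth concordance group of topologically slice knots. Write $\calt^1$ for the subgroup generated by knots with Alexander polynomial one. For irreducible $f$, write $\calt^f$ for the subgroup generated by knots whose polynomial is a power of $f(t)f(t^{-1})$. Cha~\cite{Cha} and Livingston~\cite{Liv} studied the homomorphism
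$$\Phi\colon \bigoplus_f \calt^f/\calt^1\longrightarrow \calt/\calt^1,$$
in which $f$ is taken up to units and inversion of $t$. Livingston used $d$--invariants of $2$--fold branched covers to disprove a strong form of surjectivity. Our subject is injectivity, which Cha conjectured. It is a special case of the following statement, whose topological form appears in~\cite{KKK}.

\begin{conjecture}\label{conj}
If $\Delta_K$ and $\Delta_J$ are relatively prime and $K\cs J$ is slice, then $K$ is concordant to a knot with Alexander polynomial one.
\end{conjecture}

Branched covers do not see the factorization of the Alexander polynomial, and this is the difficulty in applying them. Let $D$ be a locally flat slice disk for such a sum $K\cs J$. Let $A_K$ and $A_D$ be the integral Alexander modules of $K$ and of the exterior of $D$, and set
$$P=\ker(A_K\to A_D),\qquad \bar P=\ker(A_K\to A_D\otimes\Q).$$
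Coprimality makes $\bar P$ a Lagrangian, that is, equal to its own annihilator for the Blanchfield form. But $A_D$ can have $\Z$--torsion, so the finite group $\bar P/P$ might be nonzero. At a prime dividing its order, the metabolizer of a branched cover could mix the homology of $K$ with that of $J$, and the invariants of the two knots could cancel.

For homotopy ribbon disks $P=\bar P$; see~\cite{Fr}. For general disks the issue arises even when $J$ is trivial. It is why Gilmer's theorem~\cite{Gi1,Gi2}, that Casson--Gordon invariants vanish on a metabolizer of the Seifert form, had to be corrected by omitting finitely many primes~\cite[Section 2]{Kim}. Se-Goo Kim's splitting theorem for Casson--Gordon invariants~\cite{Kim} omits the same primes. Bao's splitting theorem for $d$--invariants~\cite{Bao} holds for covers whose degree is a power of any prime outside an unspecified finite set. It therefore says nothing about a given cover, such as the $2$--fold cover. Cha's results in~\cite{Cha} rely on $L^2$--signatures and infinitely many covers.

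Call $K$ \emph{nondegenerate} if $A_K\otimes\Q$ is a cyclic $\Q[t^{\pm1}]$--module and no quotient of two distinct roots of $\Delta_K$ is a root of unity. Call $K$ \emph{primary} if the irreducible factors of $\Delta_K$ are among $f(t)$ and $f(t^{-1})$ for a single $f$. For example, every genus one knot is primary, and it is nondegenerate unless its polynomial is $t^2-t+1$. In the next two theorems, $J$ is any knot with $\Delta_J$ prime to $\Delta_K$, possibly the unknot, and $D$ is any locally flat slice disk for $K\cs J$.

\begin{theorem}\label{main}
If $K$ is nondegenerate, or is a connected sum of nondegenerate primary knots, then $\bar P/P$ is a finite $2$--group.
\end{theorem}

For arbitrary knots there is a bound that depends on neither $D$ nor $J$. Let $\Sigma_n(K)$ and $B_n$ be the $n$--fold cyclic covers branched over $K$ and $D$.

\begin{theorem}\label{genus}
Let $K$ be any knot of genus $g$, let $n$ be a prime power, and let $p>81^g$ be prime. Then the $p$--primary part of the image of $\bar P$ in $H_1(\Sigma_n(K))$ maps to zero in $H_1(B_n)$.
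\end{theorem}

\begin{corollary}\label{split}
Let $n$ be a prime power. Let $S$ be the set of odd primes in the setting of Theorem~\ref{main}, or the set of primes greater than $81^g$ in the setting of Theorem~\ref{genus}.
\begin{enumerate}
\item The $S$--primary part of the kernel of $H_1(\Sigma_n(K))\oplus H_1(\Sigma_n(J))\to H_1(B_n)$ is a direct sum $\calm_K\oplus\calm_J$ of metabolizers for the $S$--primary linking forms. Here $\calm_K$ is the $S$--primary part of the image of $\bar P$.
\item The Casson--Gordon invariant $\tau(K,\chi)$ is zero for every $\chi$ that vanishes on $\calm_K$ and has order a power of a prime in $S$.
\item If $D$ is smooth, then $d(\Sigma_n(K),z)=d(\Sigma_n(K),0)$ for all $z\in\calm_K$.
\end{enumerate}
Statements (2) and (3) also hold for $J$ and $\calm_J$.
\end{corollary}

When $n=2$ the homology has odd order, so under the hypothesis of Theorem~\ref{main} nothing is omitted. Statement (3) is then the condition that Hedden, Livingston and Ruberman~\cite{HLR} derived for knots concordant to a knot with polynomial one. Thus, for these $K$, whenever their obstruction applies it rules out concordance to \emph{every} knot with coprime polynomial. In particular, a knot of this kind that their obstruction detects is never a component of an element of $\ker\Phi$. For two-bridge knots the conjecture itself follows.

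\begin{corollary}\label{bridge}
Let $K$ be a two-bridge knot such that no quotient of two distinct roots of $\Delta_K$ is a root of unity. If $K$ is smoothly concordant to a knot whose Alexander polynomial is prime to $\Delta_K$, then $K$ is ribbon.
\end{corollary}

We do not prove Conjecture~\ref{conj}, or the injectivity of $\Phi$, in general.

The proof of Theorem~\ref{main} studies all $p$--group covers of the infinite cyclic cover of the disk exterior that are trivial over the boundary. Signatures bound the exponent of the analogue of $\bar P/P$ uniformly in these covers, and a transfer argument then lowers the bound to one. Some of the ingredients are familiar. The acyclicity argument is that of Casson and Gordon~\cite{CG2}. The use of the linking form to control Casson--Gordon invariants comes from Livingston and Naik~\cite{LN}. The finite differences in Section~\ref{sec:covers} follow the classical proof of the Darmois--Skitovich theorem, and Lemma~\ref{cap} is a relative of Furtw\"angler's principal ideal theorem.

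\section{Infinite cyclic covers and branched covers}

Manifolds are oriented and topological, and $p$ is a fixed prime. For a finitely generated $\Z[T^{\pm1}]$--module $B$, put $\hat B=\varprojlim B/p^kB$. A \emph{character} of $B$ is a homomorphism to $\Q/\Z$ of finite $p$--power order. By the Artin--Rees lemma, completion is exact and characters extend from submodules. For all modules below, $B/pB$ is finite. Hence $\hat B$ is a finitely generated $\Z_p$--module, characters separate its points, and each character is fixed by a power of $T$.

\begin{lemma}\label{acyclic}
Let $N$ be an infinite cyclic cover of a compact manifold $X$, with $H_*(N;\F_p)$ finite.
\begin{enumerate}
\item Every regular cover of $N$ of $p$--power degree has finite homology with $\F_p$ coefficients.
\item If $\psi\colon\pi_1(X)\to\langle\zeta\rangle$, where $\zeta$ is a root of unity of $p$--power order, then the twisted homology $H_*(X;\Q(\zeta)[T^{\pm1}])$ is torsion. In particular $H_*(N;\Q)$ is finite dimensional.
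\end{enumerate}
\end{lemma}

\begin{proof}
For a $p$--group $G$, the module $\F_p[G]$ is filtered by trivial modules, which gives (1). For (2), reduce the chain complex over $\Z[\zeta][T^{\pm1}]$ modulo the prime above $p$. The result is acyclic over $\F_p(T)$, and reduction cannot raise the ranks of the boundary maps.
\end{proof}

Suppose in addition that $\dim X=4$ and that $\partial X$ consists of cyclic covers of zero surgeries on knots. By Milnor~\cite{Mil}, the pair $(N,\partial N)$ satisfies the Poincar\'e duality of a compact $3$--manifold over $\Q$ and $\F_p$. The five lemma extends this to $\Z/p^k$, and inverse limits extend it to $\Z_p$. We use two consequences.
\begin{itemize}
\item[(D1)] There is a nonsingular skew form $\omega$ on $H_1(\partial N;\Q)$. It is the orthogonal sum of Milnor's forms on the components and is invariant under deck transformations. The kernel $L$ of the map to $H_1(N;\Q)$ is Lagrangian.
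\item[(D2)] There is an isomorphism $x\mapsto x^*$ from $\hat H_1(\partial N)$ to $H^1(\partial N;\Z_p)$, defined on each component separately. The class $x$ dies in $\hat H_1(N)$ if and only if $x^*$ extends over $N$.
\end{itemize}

Let $M_K$ be zero surgery on $K$. Its $n$--fold cyclic cover $M_K^n$ has first homology $A_K/(t^n-1)\oplus\Z$, and the first summand is $H_1(\Sigma_n(K))$.

\begin{lemma}\label{linking}
Let $b$ be a finite disjoint union of infinite cyclic covers of zero surgeries. Suppose the corresponding $n$--fold branched covers are rational homology spheres, and put $T=t^n$. If $x,y\in H_1(b)$ satisfy $\omega(x,T^ky)=0$ for all $k$, then their images in the branched covers satisfy $\lk(x,y)=0$.
\end{lemma}

\begin{proof}
Choose a primitive polynomial $\delta(T)$ that annihilates $H_1(b)$, with $\delta(1)\ne0$. Write $\delta x=\partial C$, and let $\beta(T)$ be the equivariant intersection number of $C$ with $y$ divided by $\delta$. This represents the Blanchfield pairing over $\Z[T^{\pm1}]$, and $\beta(1)$ represents $\pm\lk(x,y)$. The expansions of $\beta$ at $0$ and $\infty$ differ by a series with coefficients $\pm\omega(x,T^ky)$. So $\beta$ is a Laurent polynomial, and its coefficients are integers by Gauss's lemma.
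\end{proof}

Write $K=K_1\cs\cdots\cs K_r$, where $r=1$ except in the second case of Theorem~\ref{main}. The standard cobordism from $M_{K_1}\sqcup\cdots\sqcup M_{K_r}\sqcup M_J$ to $M_{K\cs J}$ is obtained by gluing collars along neighborhoods of meridians. Attach the exterior of $D$ to it and call the result $W$. Then
$$\partial W=M_{K_1}\sqcup\cdots\sqcup M_{K_r}\sqcup M_J,$$
and all the meridians are homotopic in $W$ and generate $H_1(W)=\Z$. By Mayer--Vietoris, the infinite cyclic cover $W_\infty$ has finite homology with $\F_p$ coefficients, and $H_1(W_\infty)=A_D$.

The Lagrangian $L$ for $W_\infty$ is invariant under $t$. Since $\Delta_K$ and $\Delta_J$ are coprime, it is the sum of a Lagrangian for $K$, namely $\bar P\otimes\Q$, and a Lagrangian for $J$. Thus both knots are algebraically slice. The module $\bar P/P$ is killed by an integer, so it is finite.

\begin{proof}[Proof of Corollary~\ref{split} from Theorems~\ref{main} and~\ref{genus}]
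The modules $\bar P$ and $A_K/\bar P$ are torsion free, with orders $h(t^{-1})$ and $h(t)$ for some $h$. Their quotients by $t^n-1$ therefore have the same finite order, $|\prod_{\zeta^n=1}h(\zeta)|$. By this count and Lemma~\ref{linking}, the image of $\bar P$ is a metabolizer in $H_1(\Sigma_n(K))$.

The kernel $\calm$ of the map to $H_1(B_n)=A_D/(t^n-1)$ is also a metabolizer~\cite{CG2}, and the theorems say that it contains $\calm_K\oplus0$. Its $S$--primary part is orthogonal to $\calm_K$, so it projects into $\calm_K$. This gives (1).

For (2), the character $(\chi,0)$ vanishes on $\calm$, so its Casson--Gordon invariant is zero~\cite{CG2}. By additivity~\cite{Gi1,Lit}, that invariant equals $\tau(K,\chi)+\tau(J,0)$, and $\tau(J,0)=0$ because $J$ is algebraically slice.

For (3), Spin$^c$--structures are indexed by $H_1$ using the canonical one as origin, and $d$ vanishes on $\calm$~\cite{GRS}. Thus $d(\Sigma_n(K),z)+d(\Sigma_n(J),0)=0$ for all $z\in\calm_K$, including $z=0$. The arguments for $J$ are the same.
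\end{proof}

\begin{proof}[Proof of Corollary~\ref{bridge}]
A two-bridge knot has cyclic Alexander module, so $K$ is nondegenerate. It is algebraically slice and alternating, so $d(\Sigma_2(K),0)=0$ by~\cite{MO}. By Corollary~\ref{split}, $d$ vanishes on a metabolizer. Greene~\cite{Gr} showed that for two-bridge knots this condition is equivalent to the vanishing of the obstruction from Donaldson's theorem. Lisca~\cite{Lis} showed that the latter implies that $K$ is ribbon.
\end{proof}

\section{Obstructions from averaged signatures}

We use the $\rho$--invariant of~\cite{APS}. If a unitary character $\alpha$ is defined on a compact $4$--manifold $V$, then $\rho(\partial V,\alpha)=\sign_\alpha V-\sign V$. This holds for topological $V$, since the two signatures agree on closed topological $4$--manifolds.

Let $\chi$ be a character of $A_K$ fixed by $t^n$. For $z\in S^1$, let $\chi_z$ be the unitary character of $H_1(M_K^n)$ that is $e^{2\pi i\chi}$ on the first summand and sends the lifted meridian to $z$. Then $\rho(M_K^n,\chi_z)$ is a step function of $z$. Using normalized Haar measure, define
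$$s_n(\chi)=\int_{S^1}\rho(M_K^n,\chi_z)\,dz,\qquad s(\chi)=\frac1n\big(s_n(\chi)-s_n(0)\big).$$
The induction formula for finite covers gives
$$\rho(M_K^{mn},\chi_z)=\sum_{w^m=z}\rho(M_K^n,\chi_w)-\sum_{w^m=1}\rho(M_K^n,0_w).$$
Hence $s(\chi)$ does not depend on $n$. For a disjoint union of infinite cyclic covers, $s$ denotes the sum over the components.

When $\Sigma_n(K)$ is a rational homology sphere, let $\lambda$ be the linking form, transported to characters. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{frac}
Let $K$ have genus $g$, let $\Sigma_n(K)$ be a rational homology sphere, and let $q$ be a power of $p$. To each character $\chi$ of $H_1(\Sigma_n(K))$ with $q\chi=0$ one can attach a list $Z(\chi)$ of at most $2g$ nonzero algebraic numbers with the following properties.
\begin{enumerate}
\item If an automorphism $\sigma$ of $\overline\Q$ raises $q$--th roots of unity to the power $j$, then $Z(j\chi)=\sigma Z(\chi)$.
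\item For some exponents $e_z\in\{0,\pm1\}$, and a sign that is independent of $K$, $n$ and $\chi$,
$$\exp\big(2\pi i\,s_n(\chi)\big)=\exp\big(\pm4\pi i\,\lambda(\chi,\chi)\big)\prod_{z\in Z(\chi)}z^{2e_z}.$$
\end{enumerate}
\end{lemma}

Since the length of the list does not depend on $n$, we get a uniform bound.

\begin{lemma}\label{count}
Let $b$ and $n$ be as in Lemma~\ref{linking}, and let $g$ be the sum of the genera of the knots involved. Let $\chi$ and $u$ be characters of $H_1(b)/(t^n-1)$ such that $s(j\chi+ju)=s(j\chi-ju)$ for all $j$ prime to $p$. Then the order $m$ of $8\lambda(\chi,u)$ is at most $2\cdot81^g$, and $m=1$ if $p>81^g$.
\end{lemma}

\begin{proof}
Choose $q$ killing $\chi$ and $u$. For each $j$ choose an automorphism $\sigma_j$ as in Lemma~\ref{frac}. Let $Z$ be the concatenation of the lists for $\chi+u$ and $\chi-u$ over all components; it has length at most $4g$. Put $\xi=\exp(16\pi i\lambda(\chi,u))$, a root of unity of order $m$. The hypothesis and Lemma~\ref{frac} give $\xi^{j^2}=\prod_{z\in Z}\sigma_j(z)^{2e_{z,j}}$ with $e_{z,j}\in\{0,\pm1\}$. Applying $\sigma_j^{-1}$,
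$$\xi^{j}=\prod_{z\in Z}z^{2e_{z,j}}.$$
There are at most $3^{4g}$ such products, and one of them is $1$. So if $m>1$, then $m(p-1)/p<81^g$. Both claims follow.
\end{proof}

\section{The covers $N$ and their Lagrangians}\label{sec:covers}

Let $\pi=\pi_1(W)$. Call a cover $N\to W$ \emph{admissible} if it corresponds to a normal subgroup $U\subset[\pi,\pi]$ such that $G=[\pi,\pi]/U$ is a finite $p$--group and $U$ contains the commutator subgroup of each boundary component. For example, $W_\infty$ is admissible.

Each component $c$ of $\partial N$ is a copy of the infinite cyclic cover of a component of $\partial W$. Its stabilizer in $\pi/U$ is infinite cyclic, generated by a meridian. The group $G$ permutes the components over a given knot freely and transitively. For suitable $n$ the element $T=t^n$ is central in $\pi/U$, and then $N$ is an infinite cyclic cover of the compact manifold $N/\langle T\rangle$. Hence Lemma~\ref{acyclic}, (D1) and (D2) apply to $N$.

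\begin{lemma}\label{equation}
For every character $\psi$ of $H_1(N)$, we have $\sum_c s(\psi|_c)=0$, where the sum is over the components of $\partial N$.
\end{lemma}

\begin{proof}
Choose $n$ so that $T$ is central and fixes $\psi$, and let $X=N/\langle T\rangle$. Split $H_1(X)=H_1(N)/(T-1)\oplus\Z$. Extend $e^{2\pi i\psi}$ by sending the generator of $\Z$ to $z\in S^1$. By Lemma~\ref{acyclic}, the twisted homology of $X$ vanishes for all but finitely many $z$. On the boundary component $c/\langle T\rangle$ the character is $(\psi|_c)_{\zeta_cz}$ for some constant $\zeta_c$. Integrating over $z$ gives $\sum_c s_n(\psi|_c)=-\sign X$. Now subtract the same equation for $\psi=0$.
\end{proof}

\begin{theorem}\label{key}
Let $b$ be a union of components of $\partial N$ lying over summands of $K$, of total genus $g$. Let $x\in H_1(b)$. Suppose that for every component $c$ not in $b$, the class $x$ is orthogonal to $L\cap H_1(b\cup c;\Q)$. Let $\psi$ be a character of $H_1(N)$ fixed by a central element $T=t^n$, and suppose the $n$--fold branched covers of the knots under $b$ are rational homology spheres. Then $8\psi(x)$ has order at most $2\cdot81^g$, and it is zero if $p>81^g$.
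\end{theorem}

\begin{proof}
Let $\chi=\psi|_b$, and let $u$ be the $p$--primary part of the character $\lk(x,\cdot)$ of $H_1(b)/(T-1)$. Then $\lambda(\chi,u)=\psi(x)$.

Let $c$ be a component not in $b$; there is at least one, lying over $J$. The kernel of $H_1(b)\oplus H_1(c)\to H_1(N)$ is invariant under $T$ and orthogonal to $x$. By Lemma~\ref{linking}, the character $(u,0)$ vanishes on this kernel. So it extends to a character $\eta_c$ of $H_1(N)$.

For a function $F$ on characters, put $\nabla_\eta F(\phi)=F(\phi+\eta)-F(\phi)$. Apply $\prod_{c\not\subset b}\nabla_{\eta_c}$ to the identity of Lemma~\ref{equation}. The term belonging to each $c\not\subset b$ is killed by $\nabla_{\eta_c}$. What remains is $\nabla_u^{\ell} s(\phi|_b)=0$ for every character $\phi$ of $H_1(N)$, where $\ell$ is the number of components not in $b$.

We may take $\phi=j\psi+k\eta_c$. Thus, for each $j$, the function $k\mapsto s(j\chi+ku)$ is a polynomial in the integer $k$. It is periodic, so it is constant. Lemma~\ref{count} now applies.
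\end{proof}

\begin{proof}[Proof of Theorem~\ref{genus}]
Take $r=1$ and $N=W_\infty$, and let $b$ be the component over $K$. Every $x\in\bar P$ lies in the isotropic subspace $L$, so it satisfies the hypothesis of Theorem~\ref{key}. Since $n$ is a prime power, $\Sigma_n(K)$ is a rational homology sphere. Hence for $p>81^g$ every character of $H_1(B_n)$ of $p$--power order vanishes on $\bar P$.
\end{proof}

From now on, $p$ is odd and $K$ is as in Theorem~\ref{main}. Roots of an Alexander polynomial occur in pairs $\alpha\ne\alpha^{-1}$, so no root of $\Delta_{K_i}$ is a root of unity. Hence every cyclic branched cover of $K_i$ is a rational homology sphere. Distinct roots of $\Delta_{K_i}$ also have distinct $n$--th powers. So for every $n$, the action of $t$ on $A_{K_i}\otimes\Q$ is a polynomial in $t^n$, and this module is cyclic over $\Q[t^{\pm n}]$.

Characters see only part of the rational homology. Call an algebraic number \emph{visible} if one of its conjugates is a $p$--adic unit. This condition is unchanged by inversion and by taking powers. For a finite dimensional $\Q[T^{\pm1}]$--module $V$, let $V^\circ$ be the sum of the primary components with visible eigenvalues. We need one fact.
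\begin{itemize}
\item[(V)] If $B$ is a finitely generated $\Z[T^{\pm1}]$--module that is $\Z$--torsion free and of finite rank, then $\hat B$ is torsion free, and $\hat B=0$ if and only if $(B\otimes\Q)^\circ=0$.
\end{itemize}
Indeed, a primitive integer polynomial has no visible root exactly when it is a monomial modulo $p$. By Nakayama's lemma, $B=pB$ exactly when such a polynomial annihilates $B$.

For a union $b$ of boundary components, put $V_b=H_1(b;\Q)^\circ$ and $L_b=L\cap V_b$. The visible part of the homology of $\partial N$ is orthogonal to the remaining primary components, and $L$ splits accordingly. In particular $\omega$ is nonsingular on $V_b$.

\begin{lemma}\label{blocks}
The components of $\partial N$ over the summands of $K$ can be partitioned into \emph{blocks} $b$ such that $L_b$ is Lagrangian in $V_b$. Each block consists of one component, or of two components lying over different summands.
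\end{lemma}

\begin{proof}
Fix a component $c$ over some $K_i$. For any other component $c'$, let $E_{cc'}$ be the projection of $L_{c\cup c'}$ to $V_c$. Since $L$ is isotropic, $L_c\subset E_{cc'}\subset L_c^\perp$, and $E_{cc'}$ is orthogonal to $E_{cc''}$ whenever $c'\ne c''$.

Let $Y\subset V_c$ be the orthogonal complement of $\sum_{c'}E_{cc'}$. Let $B$ be the image of $Y\cap H_1(c)$ in $H_1(N)$ modulo $\Z$--torsion. Theorem~\ref{key} applies to $b=c$ and every $x\in Y\cap H_1(c)$. It shows that the characters of $B$ have bounded order. By (V), $\hat B=0$, and so $B=0$. Thus $Y\subset L_c$, and therefore $\sum_{c'} E_{cc'}=L_c^\perp$.

Put $\bar E_{cc'}=E_{cc'}/L_c$. These subspaces of the symplectic space $L_c^\perp/L_c$ are pairwise orthogonal and span it. So each is nonsingular, and
\begin{equation}\label{sum}
L_c^\perp/L_c=\bigoplus_{c'}\bar E_{cc'}.
\end{equation}
Projection to the two components gives isomorphisms
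\begin{equation}\label{iso}
\bar E_{cc'}\cong L_{c\cup c'}/(L_c\oplus L_{c'})\cong\bar E_{c'c}.
\end{equation}
Call $c'$ a \emph{partner} of $c$ if $\bar E_{cc'}\ne0$.

\emph{No partner lies over $J$.} Let $c'$ be a partner, and let $\mu$ be the meridian generating the stabilizer of $c$. It carries $E_{cc'}$ to $E_{c,\mu c'}$. It acts on $V_c$ as a polynomial in $T$, so it also preserves $E_{cc'}$. By (\ref{sum}), $\mu c'=c'$. Thus $\mu$ acts as $t$ on both components, and (\ref{iso}) is $t$--linear. The Alexander polynomials of the two components therefore have a common factor.

\emph{No partner lies over $K_i$.} Suppose $hc$ is a partner, with $1\neq h\in G$. Translating (\ref{iso}) by $h^{-1}$ gives a $T$--linear isomorphism $\bar E_{c,hc}\cong\bar E_{c,h^{-1}c}$. Since $p$ is odd, $hc\ne h^{-1}c$. So (\ref{sum}) has two isomorphic nonzero summands. This is impossible in a subquotient of a cyclic $\Q[T^{\pm1}]$--module.

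If $r=1$, there are therefore no partners, and $L_c$ is Lagrangian. Otherwise $K_i$ is primary, with irreducible factors among $f(t)$ and $f(t^{-1})$. Each nonzero summand of (\ref{sum}) is nonsingular and invariant under $t$, so it has a nonzero $f$--primary part. The $f$--primary part of a cyclic module is indecomposable, so $c$ has at most one partner.

A component with no partner is a block. If $c$ and $c'$ are partners, then (\ref{sum}) and (\ref{iso}) give $\dim L_{c\cup c'}=\frac12\dim V_{c\cup c'}$, and $c\cup c'$ is a block.
\end{proof}

For a block $b$, put $Q_b=L_b\cap H_1(b)$.

\begin{lemma}\label{lift}
\leavevmode
\begin{enumerate}
\item There is an integer $e$ such that, for every admissible $N$ and every block $b$, the subgroup $p^eQ_b$ dies in $\hat H_1(N)$.
\item Let $N'\to N$ be a covering map between admissible covers. Every element of $Q_b$ is the image of an element of $Q_{b'}$ for some block $b'$ of $N'$.
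\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) follows from Theorem~\ref{key}, since $Q_b\subset L$ and blocks have bounded total genus.

For (2), choose a block $b'$ whose image $a$ meets $b$. The components of $b'$ lie over different summands, so $b'\to a$ is a homeomorphism. It carries $L_{b'}$ to a Lagrangian of $V_a$ that is contained in $L$. Since $L$ is isotropic, this Lagrangian is $L_a$, and no component of $a$ has a partner outside $a$. So $b\subset a$, and the image of $Q_{b'}$ is $L_a\cap H_1(a)\supset Q_b$.
\end{proof}

\section{The transfer; the completion of the proof of Theorem~\ref{main}}

\begin{lemma}\label{cap}
Let $\Gamma$ be a group, let $q$ be a power of $p$, and suppose $\Gamma'=[\Gamma,\Gamma]\Gamma^q$ has finite index. If $\theta\in H^1(\Gamma;\F_p)$ is the transfer of a class in $H^1(\Gamma';\F_p)$, then $\theta$ vanishes on the $q$--torsion of the $p$--adic completion of $H_1(\Gamma)$.
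\end{lemma}

\begin{proof}
By Shapiro's lemma, there is a map $\partial\colon\Gamma\to\F_p[\Gamma/\Gamma']$ that satisfies $\partial(ab)=\partial a+a\,\partial b$ and has augmentation $\theta$. Put $R_m=\F_p[\epsilon]/(\epsilon^m)$. We construct homomorphisms $\phi_m\colon\Gamma\to1+\epsilon R_m$ for $m\le q+1$, each lifting the previous one, starting with $\phi_1=1$.

For $m\le q$, the group $1+\epsilon R_m$ is abelian of exponent dividing $q$. So $\phi_m$ extends to a ring homomorphism $\F_p[\Gamma/\Gamma']\to R_m$. Define
$$\phi_{m+1}(a)=1+\epsilon\,\phi_m(\partial a)\in R_{m+1}.$$
By induction, $\phi_{m+1}\equiv\phi_m$ modulo $\epsilon^m$. Therefore
$$\phi_{m+1}(ab)=\phi_{m+1}(a)+\epsilon\,\phi_m(a)\phi_m(\partial b)=\phi_{m+1}(a)\,\phi_{m+1}(b),$$
and $\phi_{m+1}$ is a homomorphism.

The map $\phi_{q+1}$ takes values in a finite abelian $p$--group, so it factors through the completion of $H_1(\Gamma)$. It satisfies $\phi_{q+1}(a)^q=1+\theta(a)\epsilon^q$. If $a$ has order dividing $q$ in the completion, then $\theta(a)=0$.
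\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We show that if Lemma~\ref{lift}(1) holds for some $e\ge1$, then it holds for $e-1$.

Let $N$ be admissible, let $b$ be a block, and let $x\in Q_b$. Let $\Gamma$ be the quotient of $\pi_1(N)$ by the normal closure of the fundamental groups of all the boundary components. The completion $\cala$ of $H_1(\Gamma)$ is a finitely generated $\Z_p$--module. Choose a power $q$ of $p$ that kills its torsion, and let $N'\to N$ be the cover corresponding to $\Gamma'=[\Gamma,\Gamma]\Gamma^q$. This cover is admissible, because the deck group of $N$ permutes the boundary components.

By Lemma~\ref{lift}(2), $x$ is the image of some $x'\in Q_{b'}$. By assumption and (D2), the class $p^e(x')^*$ extends to a class $\alpha'\in H^1(N';\Z_p)$. Let $\alpha\in H^1(N;\Z_p)$ be its transfer. The cover is trivial over $\partial N$, so $\alpha$ restricts to $p^ex^*$.

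Since $e\ge1$, the reduction of $\alpha'$ modulo $p$ vanishes on $\partial N'$. It therefore defines a class in $H^1(\Gamma';\F_p)$, whose transfer is the reduction of $\alpha$. By Lemma~\ref{cap}, that reduction vanishes on the torsion of $\cala$. Hence it lifts to a homomorphism $\cala\to\Z_p$. This is a class $\beta\in H^1(N;\Z_p)$ that vanishes on $\partial N$ and is congruent to $\alpha$ modulo $p$. Then $(\alpha-\beta)/p$ extends $p^{e-1}x^*$. By (D2), $p^{e-1}x$ dies in $\hat H_1(N)$, as required.

We conclude that Lemma~\ref{lift}(1) holds with $e=0$. Take $N=W_\infty$ and let $Q$ be the sum of the $Q_b$. Then $Q\subset\bar P$, and $Q$ dies in $\hat A_D$. The sum of the $L_b$ is a Lagrangian of $(A_K\otimes\Q)^\circ$, so it equals $(\bar P\otimes\Q)^\circ$. Thus $\bar P/Q$ is torsion free and has no visible part. By (V), $Q$ and $\bar P$ have the same completion, so $\bar P$ dies in $\hat A_D$.

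The finite module $\bar P/P$ embeds in $A_D$, and completion is exact. Hence $\bar P/P$ has order prime to $p$. This holds for every odd prime $p$.
\end{proof}

\subsection{The remaining cases}
The decomposition (\ref{sum}) holds for every knot whose polynomial has no cyclotomic factor. The rest of the hypothesis of Theorem~\ref{main}, and the assumption that $p$ is odd, were used only to identify the partners of a component. Without them a component might have several partners, and (\ref{sum}) need not be defined over the integers. Then the proof of Lemma~\ref{lift}(2) breaks down. For coprime knots that both fall outside Theorem~\ref{main}, we do not know whether the metabolizer can fail to split at a prime below the bound of Theorem~\ref{genus}.

\appendix
\section{Computation of the fractional part of $s_n$}\label{app}

Here we prove Lemma~\ref{frac}. Write $M=M_K^n$ and $\Sigma=\Sigma_n(K)$, let $\zeta$ be a primitive $q$--th root of unity, and put $R=\Q(\zeta)[T^{\pm1}]$. By Lemma~\ref{acyclic}, the module $H_1(M;R)$, twisted by $\chi$, is torsion. Let $Z(\chi)$ be the list of roots of its order, with multiplicity. Property (1) is immediate.

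\emph{The length of the list.} Cut $M$ along a lift $F$ of a capped genus $g$ Seifert surface, obtaining a manifold $C$. The Mayer--Vietoris sequence contains the maps
$$Ti_+-i_-\colon H_k(F;\chi)\otimes R\longrightarrow H_k(C;\chi)\otimes R.$$
Since $H_1(M;R)$ is torsion, this map is injective for $k=0$. So $H_1(M;R)$ is its cokernel for $k=1$. The matrix of that map is linear in $T$, and its source has rank at most $2g$. The order divides a nonzero maximal minor, so it has at most $2g$ nonzero roots.

\emph{The values of the signature function.} The trace of zero surgery on the lifted knot is a bordism from $\Sigma$ to $M$ over $\Z/q$. Projection gives an isomorphism $\Omega_3(\Z/q\times\Z)\cong\Omega_3(\Z/q)$. So there is a bordism $V$ from $\Sigma$ to $M$ over $\Z/q\times\Z$. After surgery we may assume $V$ is connected with $\pi_1(V)=\Z/q\times\Z$. Then
$$\rho(M,\chi_z)=\rho(\Sigma,\chi)+\sign_z V-\sign V.$$
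Modulo $\Z$, both $\rho(\Sigma,\chi)$ and $\lambda(\chi,\chi)$ define homomorphisms on $\Omega_3(\Z/q)$. On the generator $L(q,1)$ their values are $\pm2/q$ and $\pm1/q$; see~\cite{CG1}. Hence, with a fixed sign,
\begin{equation}\label{cong}
\rho(M,\chi_z)\equiv\pm2\lambda(\chi,\chi)\pmod\Z\qquad\text{for all }z.
\end{equation}

\emph{The jumps.} For $z\ne1$ the character of $\pi_1(V)$ is nontrivial, so the twisted groups $H_0(V)$ and $H_1(V)$ vanish. By duality, $\dim H_3(V)=\dim H_0(\Sigma;\chi)$, and $H_4(V)=0$. The groups $H_2(V)$ therefore have constant dimension and form a vector bundle over $S^1\smallsetminus\{1\}$.

The intersection form on this bundle varies continuously, and its nullity is
$$\dim H_1(\Sigma;\chi)+\dim H_1(M;\chi_z).$$
The second term is at most the multiplicity $m_z$ of $z$ in $Z(\chi)$. So the jump $J_z$ of the signature at $z\ne1$ is an even integer with $|J_z|\le2m_z$. By (\ref{cong}), the jump at $z=1$ is also an integer.

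\emph{The integral.} The jumps around the circle sum to zero. So for a generic point $z_0$,
$$s_n(\chi)\equiv\rho(M,\chi_{z_0})-\sum_z J_z\,\frac{\arg z}{2\pi}\pmod\Z.$$
Exponentiating and using (\ref{cong}) gives property (2).\qed

\end{document}
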